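# On the Convexity of Expected Recourse Functions in Stochastic Mixed Integer Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which right-hand side distributions make the expected recourse function of a stochastic mixed integer program convex. The answer has been known for simple integer recourse, which separates into one-dimensional problems. For every rational model with complete recourse, we construct a bounded perturbation such that the expected recourse function is exactly convex whenever the right-hand side contains it as an independent summand. The perturbation depends only on the constraint matrices, and the result holds for any number of stages. We deduce that, for normal right-hand sides with variance at least $\sigma^2$ in every direction, the expected recourse function is uniformly within $Ce^{-c\sigma^2}$ of a convex function. The previous bound for general two-stage models was $O(1/\sigma)$, and the exponent $\sigma^2$ is best possible. For two-stage models in standard form, we also show that noise of polynomial scale suffices.

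## 1. Introduction

We begin with the two-stage stochastic mixed integer program (SMIP)

$$\min_{x\in X}\ c^\top x+Q(x),\qquad Q(x)=\mathbb E\,v(\omega-Tx), \tag{1a}$$

whose second-stage value function is

$$v(b)=\inf\{q^\top y: Wy=b,\ y\in Y\},\qquad Y=\{y\in\mathbb Z^p\times\mathbb R^{n-p}: Ay\ge a\}. \tag{1b}$$

The decision $x$ is made before the random vector $\omega\in\mathbb R^m$ is observed, and $y$ is chosen afterwards. The set $Y$ can hold sign constraints, bounds and binary restrictions. We call $Q$ the expected recourse function and work under three assumptions.

**Assumption 1.** The matrices $W$, $A$ and $T$ are rational.

**Assumption 2.** The recourse is complete and sufficiently expensive, that is, $-\infty<v(b)<\infty$ for all $b\in\mathbb R^m$.

**Assumption 3.** The vector $\omega$ has a density and a finite mean.

Assumption 2 implies that $W$ has rank $m$. If $p=0$, then $v$ and $Q$ are convex. With integer variables, $v$ is typically discontinuous and $Q$ is typically nonconvex. Taking the expectation averages out the jumps of $v$, which raises two questions.

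- Does every model admit distributions of $\omega$ for which $Q$ is convex?
- For normal $\omega$, how quickly does $Q$ approach a convex function as the variance grows?

This paper answers both.

### 1.1 Related literature

In simple integer recourse (Louveaux and van der Vlerk 1993), $v$ is a sum of univariate rounding functions. Klein Haneveld et al. (2006) describe all densities for which the resulting one-dimensional function $Q$ is convex. They are the densities of $\xi+U$, where $U$ is uniform on a unit interval and independent of $\xi$. They also approximate other distributions by members of this class, a strategy that we follow in Section 4. Van Beesten et al. (2022) bring this convexity result into distributionally robust optimization. These works rely on separability, and we know of no analogue for general recourse matrices.

For more general models, the literature gives convex approximations with error bounds. Van der Vlerk (2004) proposes such approximations for complete integer recourse, and Romeijnders et al. (2015, 2016b) bound the error in the totally unimodular case. Romeijnders et al. (2016a) treat general two-stage mixed integer recourse, using the asymptotic periodicity of value functions that goes back to Gomory (1969). Their uniform bound is proportional to the total variations of the conditional densities of $\omega$, and so has order $1/\sigma$ for independent normal components. Van der Laan et al. (2018) use higher derivatives of the density to sharpen the bounds for simple integer recourse. Van Beesten and Romeijnders (2022) allow random costs. Kryeziu (2026) gives bounds in terms of mixed variations, under centering conditions on the approximation residual.

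A separate line of work studies value functions on residue classes. Eisenbrand and Rothvoss (2026) and Ligthart (2026) show that the value function of a pure integer program is convex extensible on every translate of a sufficiently dilated lattice. Koutecký et al. (2026) use this structure for 4-block integer programs. The pure integer case $d=d'$ of our Proposition 1 is Ligthart's periodic midpoint convexity, and we use the same kind of conformal exchange between two solutions. Our proof also needs two *different* directions $d$ and $d'$. The decomposition property behind this is due, for lattice polyhedra, to Arzhantsev (2023); see also Haase and Hofmann (2017). We prove the mixed integer form that we need.

Finally, the density of our perturbation is a box spline (de Boor et al. 1993). Deducing convexity of a spline from signs of mixed differences is a classical technique, used for particular meshes by Dahmen and Micchelli (1988).

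### 1.2 Summary of contributions

1. We construct a finite set $\mathcal D$ from $W$ and $A$ alone. The function $Q$ is convex whenever $\omega=\xi+\sum_{d\in\mathcal D}U_d\,d$, where the $U_d$ are independent uniform variables and $\xi$ is any integrable vector independent of them (Theorem 2).
2. We extend this to multistage programs, in which all expected cost-to-go functions become convex (Theorem 3).
3. For normal right-hand sides and any fixed number of stages, we prove a uniform error bound $Ce^{-c\sigma^2}$ (Theorem 4). Example 3 shows that the exponent is optimal.
4. For two-stage models in standard form, we give a second construction whose scale is polynomial in $n$, the largest subdeterminant of $W$, and $\|q\|_1$ (Theorem 5).

**Organization.** Section 2 proves an exchange inequality for value functions, and Section 3 turns it into exact convexity. Section 4 treats normal distributions, Section 5 gives the polynomial bounds, and Section 6 concludes. Proofs are collected in Appendix A.

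**Notation.** We write $|\cdot|$ for the Euclidean norm, $W_j$ for column $j$ of $W$, and $A_i$ for row $i$ of $A$. Vectors $w$ and $w'$ are *conformal* if $w_iw'_i\ge0$ for all $i$. For a function $f$, we put $\delta_uf(b)=f(b+u)-f(b)$ and $\|f\|_\infty=\sup|f|$. The letter $U$, with any index, denotes a uniform variable on $[-\frac12,\frac12]$. These variables are independent of each other and of all other randomness.

## 2. An Exchange Inequality for Value Functions

This section finds pairs of directions along which the mixed second differences of a value function are nonnegative.

### 2.1 Preliminary: $A$-convex functions

We need a class of objectives that contains the one in (1b) and is inherited from one stage to the previous one.

**Definition 1.** A function $F:\mathbb R^n\to\mathbb R\cup\{+\infty\}$ is *$A$-convex* if

$$F(y+w)+F(y+w')\le F(y)+F(y+w+w') \tag{2}$$

for all $y,w,w'$ such that $Aw$ and $Aw'$ are conformal.

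We use the following immediate facts.

- Linear functions are $A$-convex. So is $f(A_iy)$ for every convex $f:\mathbb R\to\mathbb R\cup\{+\infty\}$.
- The property is preserved by sums, translations and expectations, and by appending rows to $A$. In particular, $q^\top y$ plus the $0/{+\infty}$ indicator of $Ay\ge a$ is $A$-convex.
- If $F$ is $A$-convex, then $x\mapsto F(b-Tx)$ is $AT$-convex.
- Taking $w=w'$ in (2) gives midpoint convexity. Hence a finite, locally bounded $A$-convex function is convex.

### 2.2 Nested right-hand sides

Let $P$ be a rational $r\times k$ matrix of rank $r$. For a column basis $B$, let $\beta_B(g)\in\mathbb R^k$ be the basic solution of $Pz=g$.

**Definition 2.** We write $g\preceq g'$ if, for every basis $B$ and index $j$, either $\beta_B(g)_j=0$ or $\beta_B(g)_j\,\beta_B(g')_j>0$.

**Lemma 1.** *Let $g\preceq g'$, and suppose that all $\beta_B(g)$ and $\beta_B(g')$ are integral. Let $M\ge k^2\max_B\|\beta_B(g)\|_\infty$ be a positive integer. For every $z\in\mathbb R^k$ with $Pz=M(g+g')$, there is $z'\in\mathbb Z^k$ such that $Pz'=Mg$ and the vectors $z'$ and $z-z'$ are conformal.*

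*Proof.* See Appendix A.1. □

It is not enough that the basic solutions of $g$ and $g'$ be conformal.

**Example 1.** Let $Pz=(z_1+z_2,\ z_3+z_4,\ z_1+z_3-2z_5)$, $g=(1,0,0)$ and $g'=(0,1,0)$. Then $\beta_B(g)$ and $\beta_B(g')$ are conformal for every $B$. For any $M\geq 1$, the vector $z=(1,M-1,1,M-1,1)$ satisfies $Pz=M(g+g')$. However, the only $z'$ with $0\le z'\le z$ and $Pz'=Mg$ is $(1,M-1,0,0,\frac12)$. ⋄

### 2.3 Direction sets

Given $W$ and $A$, we apply Section 2.2 to

$$P=\begin{pmatrix}W&0\\A&-I\end{pmatrix}.$$

For $d,d'\in\mathbb R^m$, we write $d\preceq d'$ if $(d,0)\preceq(d',0)$. The signs of the rational linear forms $d\mapsto\beta_B(d,0)_j$ divide $\mathbb R^m\setminus\{0\}$ into finitely many classes, each of which contains a rational point.

**Definition 3.** A *direction set* $\mathcal D$ of $(W,A)$ is obtained as follows.

1. Choose one rational vector from each class, with opposite vectors for opposite classes.
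2. Scale these vectors by a positive integer so that all their basic solutions are integral.
3. Multiply them by one integer $M$ that satisfies the bound of Lemma 1 for each of them.

A *chain* is a subset of $\mathcal D$ that is totally ordered by $\preceq$.

For an $A$-convex function $F$, consider

$$V(b)=\inf\{F(y):Wy=b,\ y\in\mathbb Z^p\times\mathbb R^{n-p}\}. \tag{3}$$

**Proposition 1.** *Suppose that $V$ is finite. If $d,d'\in\mathcal D$ lie in a common chain, possibly with $d=d'$, then for all $b\in\mathbb R^m$,*

$$V(b+d)+V(b+d')\le V(b)+V(b+d+d').$$

*Proof.* See Appendix A.2. □

The next lemma shows that chains reach every direction. Geometrically, they form the barycentric subdivision of a hyperplane arrangement.

**Lemma 2.** *The cones generated by chains cover $\mathbb R^m$. Moreover, there is a rational matrix $A'$, depending only on $\mathcal D$, such that $u$ and $u'$ lie in the cone of a common chain whenever $A'u$ and $A'u'$ are conformal.*

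*Proof.* See Appendix A.3. □

## 3. Exact Convexity

For a direction set $\mathcal D$, define the bounded random vector

$$\zeta_{\mathcal D}=\sum_{d\in\mathcal D}U_d\,d.$$

It has a density because $\mathcal D$ spans $\mathbb R^m$. Averaging along $d$ converts a difference with step $d$ into a derivative along $d$. Proposition 1 therefore controls the mixed derivatives of the averaged function along every chain.

**Theorem 1.** *Let $F$ be $A$-convex, and suppose that $V$ in (3) is finite, Borel and locally bounded. Then $G(b)=\mathbb E\,V(b+\zeta_{\mathcal D})$ is $A'$-convex, and hence convex.*

*Proof.* See Appendix A.4. □

### 3.1 Two-stage programs

We first check that the value functions of interest meet the hypotheses of Theorem 1. Call a function $f$ *$L$-regular* if it is Borel and $|f(b)-f(b')|\le L(1+|b-b'|)$ for all $b,b'$.

**Lemma 3.** *Let $f$ be continuous and $L$-regular, and suppose that $V(b)=\inf\{f(y):Wy=b,\ y\in Y\}$ is finite for all $b$. Then $V$ is $\kappa L$-regular, where $\kappa$ depends only on $W$ and $A$. Under Assumption 3, the function $b\mapsto\mathbb E\,V(b+\omega)$ is continuous and $\kappa L$-regular.*

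*Proof.* See Appendix A.5. □

**Theorem 2.** *Let Assumptions 1 and 2 hold, and let $\mathcal D$ be a direction set of $(W,A)$. If $\omega=\xi+\zeta_{\mathcal D}$, where $\xi$ has a finite mean and is independent of $\zeta_{\mathcal D}$, then $Q$ is convex on the whole space.*

*Proof.* This is the case $H=2$ of Theorem 3 below. □

The set $\mathcal D$ does not depend on $q$, $a$, $T$ or $p$. By conditioning, Theorem 2 therefore also holds when $(q,a,T,\xi)$ is random, jointly independent of $\zeta_{\mathcal D}$, and the expectation in (1a) is finite. Theorem 1 further allows costs of the form $\sum_if_i(A_iy)$ with convex $f_i$.

The following example shows why the one-dimensional result cannot simply be applied to each coordinate.

**Example 2.** Let $v(b)=\min\{y\in\mathbb Z_+:y\ge b_1,\ y\ge b_2\}$, which has a totally unimodular matrix. For $b=(\frac12+\alpha_1,\frac12+\alpha_2)$ with $\alpha\in[0,1]^2$,

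$$\mathbb E\,v(b_1+U_1,\ b_2+U_2)=1+\alpha_1+\alpha_2-\alpha_1\alpha_2.$$

This function is strictly concave along $(1,1)$. In contrast, perturbing along $(1,1)$ gives the convex function

$$\mathbb E\,v(b_1+U,\ b_2+U)=\max\{b_1+\tfrac12,\ b_2+\tfrac12,\ 0\}.\qquad ⋄$$

### 3.2 Multistage programs

Consider $H$ stages with stagewise independent right-hand sides. Put $Q_{H+1}=0$, and for $t=H,\dots,2$ define

$$v_t(b)=\inf\{q_t^\top y+Q_{t+1}(y):W_ty=b,\ y\in Y_t\},\qquad Q_t(x)=\mathbb E\,v_t(\omega_t-T_tx). \tag{4}$$

Here $Y_t$ has the form of $Y$ with data $(A_t,a_t)$. We impose Assumptions 1–3 at every stage.

The objective at stage $t$ is now nonlinear. However, Theorem 1 both takes and returns functions of the type in Definition 1, so it can be applied repeatedly.

**Theorem 3.** *There are finite sets $\mathcal D_2,\dots,\mathcal D_H$, depending only on the matrices $W_t$, $A_t$ and $T_t$, with the following property. If $\omega_t=\xi_t+\zeta_{\mathcal D_t}$ for every $t$, where $\xi_t$ has a finite mean and is independent of $\zeta_{\mathcal D_t}$, then $Q_2,\dots,Q_H$ are all convex.*

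*Proof.* See Appendix A.6. □

## 4. Normal Right-Hand Sides

A normal variable does not contain a uniform summand, but a very small change makes it do so. Let $\varphi_\tau$ be the density of $N(0,\tau^2)$.

**Lemma 4.** *For every $\tau>0$, there is an integrable random variable $\Lambda$ such that $U+\Lambda$ has density $\varphi_\tau+r_\tau$. The function $r_\tau$ vanishes outside $[-\frac12,\frac12]$ and satisfies $\int|r_\tau|\le4e^{-2\pi^2\tau^2}$.*

*Proof.* See Appendix A.7. □

**Theorem 4.** *In model (4), let $\omega_t=\xi_t+\sigma_tZ_t$, where $Z_t$ is a standard normal vector independent of $(\xi_t,\sigma_t)$. The scale $\sigma_t>0$ may be random, and $\xi_t$ and $\sigma_t$ have finite means. Then there are convex functions $\hat Q_t$ such that*

$$\|Q_t-\hat Q_t\|_\infty\le C\sum_{i=t}^H\mathbb E\,e^{-c\sigma_i^2},\qquad t=2,\dots,H.$$

*The constant $c>0$ depends only on the constraint matrices, and $C$ depends only on these matrices and the costs.*

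*Proof.* See Appendix A.8. □

A normal vector has the required form, with $\sigma_t^2$ equal to the smallest eigenvalue of its covariance matrix. The bound does not depend on its mean.

Mixtures are covered as well. A multivariate Student distribution with $k>1$ degrees of freedom and scale $\sigma$ has $\sigma_t^2=k\sigma^2/\chi_k^2$. Its term in the bound is at most $e^{-ck\sigma}+\mathbb P(\chi_k^2>\sigma)$, which decays exponentially in $\sigma$.

The functions $\hat Q_t$ are the cost-to-go functions of the same model under slightly modified distributions. Unlike the approximation of Romeijnders et al. (2016a), they are still defined through mixed integer programs.

The next example shows that the rate in Theorem 4 is sharp up to the constants.

**Example 3.** Let $v(b)=\max\{\lceil b\rceil,0\}$, $Q(x)=\mathbb E\,v(x+\sigma Z)$ and $\rho=e^{-2\pi^2\sigma^2}$. The Fourier series of $\lceil b\rceil-b$ gives, as $x\to\infty$,

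$$Q(x)=x+\tfrac12+h(x)+o(1),\qquad h(x)=\sum_{j\ge1}\frac{\rho^{j^2}\sin(2\pi jx)}{\pi j}.$$

Along $x\in\mathbb Z+\frac14$, the second difference $Q(x-\frac12)-2Q(x)+Q(x+\frac12)$ tends to $-4h(\frac14)$. Hence every convex function $\hat Q$ satisfies

$$\|Q-\hat Q\|_\infty\ge h(\tfrac14)\ge\frac{\rho-\rho^9/3}{\pi}\ge\frac{2}{3\pi}e^{-2\pi^2\sigma^2}.\qquad ⋄$$

## 5. Perturbations of Polynomial Scale

A direction set can contain exponentially many vectors, and they can be very long. For two-stage models, we can avoid this by perturbing only along the columns of $W$. In exchange, the perturbation is unbounded and its scale depends on the costs.

In this section $Y=\mathbb Z_+^p\times\mathbb R_+^{n-p}$, and $W$ and $q\ne0$ are integral. Let $\Delta$ be the largest absolute value of a subdeterminant of $W$, and put

$$\Psi=n\Delta\|q\|_1,\qquad N=500\,n^7\Delta^8\|q\|_1,\qquad s=8n^3\Delta^4N.$$

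**Theorem 5.** *Let Assumption 2 hold.*

*(i) Let $\Theta_j=N(U_j+U'_j)+\Lambda_j$ for $j=1,\dots,n$. Suppose that the $\Lambda_j$ are independent and integrable, with positive densities whose logarithms are $(1/s)$-Lipschitz. Then $b\mapsto\mathbb E\,v(b+W\Theta)$ is convex.*

*(ii) Let $\omega=\xi+\sigma Z$, where $\sigma>0$ is a constant, $Z$ is standard normal, and $\xi$ is integrable and independent of $Z$. Then some convex function $\hat Q$ satisfies*

$$\|Q-\hat Q\|_\infty\le6n\Psi s\,\exp\Big(-\frac{\sigma^2}{12n^2\Delta^2s^2}\Big).$$

*Proof.* See Appendices A.9 and A.10. □

Laplace variables with scale $s$ qualify in part (i). By part (ii), error $\varepsilon$ is reached once $\sigma$ exceeds a polynomial in $n$, $\Delta$ and $\|q\|_1$ times $\sqrt{\log(2/\varepsilon)}$. A bound of order $1/\sigma$ needs $\sigma$ proportional to $1/\varepsilon$. We have not optimized the polynomials.

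The proof splits $v$ into its linear programming (LP) relaxation and a bounded remainder. After averaging, the remainder has curvature only near the kinks of the relaxation, and these kinks supply enough positive curvature to absorb it.

## 6. Conclusion

We showed that a bounded perturbation of the right-hand side makes the expected recourse function of any rational SMIP with complete recourse exactly convex, for any number of stages. Normal right-hand sides achieve convexity up to an error of order $e^{-c\sigma^2}$, and this rate is optimal up to the constant $c$.

Our conditions on the distribution are sufficient, and we do not characterize all convexifying distributions. We also leave open whether the perturbation can be both bounded and of polynomial scale, and how its scale must grow with the number of stages.

## Appendix A. Proofs

### A.1 Proof of Lemma 1

Negating a column of $P$ negates the corresponding entry of every basic solution and preserves the hypotheses. We may therefore assume that $z\ge0$.

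The point $z/M$ lies in the pointed polyhedron $\{y\ge0:Py=g+g'\}$. By the Minkowski–Weyl and Carathéodory theorems,

$$z=\sum_{i=1}^{l}\alpha_i\,\beta_{B_i}(g+g')+w,$$

where $l\le k$, $\alpha_i\ge0$, $\sum_i\alpha_i=M$, $\beta_{B_i}(g+g')\ge0$ and $w\ge0$.

Put $u^i=\beta_{B_i}(g)$ and $\bar u^i=\beta_{B_i}(g')$. These integral vectors are conformal and have a nonnegative sum, so both are nonnegative. Since $g\preceq g'$, we have $\bar u^i_j\ge1$ whenever $u^i_j>0$.

Order the terms so that $\alpha_1\ge M/k$. Set $\gamma_i=\lfloor\alpha_i\rfloor$ for $i\ge2$ and $\gamma_1=M-\sum_{i\ge2}\gamma_i$. Then $\alpha_1\le\gamma_1\le\alpha_1+k$. The vector $z'=\sum_i\gamma_iu^i$ is integral and nonnegative, and $Pz'=Mg$. Finally,

$$z-z'\ \ge\ \alpha_1\bar u^1-(\gamma_1-\alpha_1)u^1\ \ge\ \frac Mk\,\bar u^1-k\,u^1\ \ge\ 0,$$

because $M/k\ge k\|u^1\|_\infty$ and $\bar u^1\ge1$ on the support of $u^1$. □

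### A.2 Proof of Proposition 1

By symmetry, assume that $d\preceq d'$. Let $y$ and $\hat y$ be feasible in (3) for $b$ and $b+d+d'$, respectively. The vector $z=(\hat y-y,\ A(\hat y-y))$ satisfies $Pz=(d+d',0)$.

Apply Lemma 1 with $g=(d/M,0)$ and $g'=(d'/M,0)$. It gives an integral vector $z'=(w,Aw)$ with $Ww=d$. Moreover, $Aw$ is conformal to $Aw'$, where $w'=\hat y-y-w$.

Since $w$ is integral, $y+w$ is feasible for $b+d$, and $y+w'=\hat y-w$ is feasible for $b+d'$. By (2),

$$V(b+d)+V(b+d')\le F(y+w)+F(y+w')\le F(y)+F(\hat y).$$

Taking infima over $y$ and $\hat y$ completes the proof. □

### A.3 Proof of Lemma 2

Let $\mathcal L$ be the set of linear forms $d\mapsto\beta_B(d,0)_j$. Their only common zero is the origin. We show that every $u$ lies in the cone of a chain whose members are all $\preceq u$, by induction on the number of forms that do not vanish at $u$.

For $u=0$, take the empty chain. Otherwise, let $d\in\mathcal D$ be in the class of $u$, and put

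$$t=\min\{l(u)/l(d):l\in\mathcal L,\ l(u)\ne0\}>0.$$

Then $u-td\preceq u$, and more forms vanish at $u-td$ than at $u$. By induction, $u-td$ lies in the cone of a chain whose members are $\preceq u-td\preceq u\preceq d$. Adding $d$ to this chain proves the claim.

Next, write the cone of each chain $\gamma$ as $\{u:A^\gamma u\ge0\}$ with $A^\gamma$ rational. Let $A'$ consist of the rows of all the $A^\gamma$. Suppose that $A'u$ and $A'u'$ are conformal, and choose $\gamma$ with $A^\gamma(u+u')\ge0$. Conformal vectors with a nonnegative sum are nonnegative, so $A^\gamma u\ge0$ and $A^\gamma u'\ge0$. □

### A.4 Proof of Theorem 1

For a locally bounded Borel function $f$, let $S_df(b)=\int_{-1/2}^{1/2}f(b+td)\,dt$. These operators preserve nonnegativity, and they commute with each other and with translations. We have $S_{-d}=S_d$ and $G=\big(\prod_{d\in\mathcal D}S_d\big)V$. For every $\alpha\ge0$,

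$$\delta_{\alpha d}S_df(b)=\int_0^\alpha\delta_df\big(b+(t-\tfrac12)d\big)\,dt. \tag{5}$$

Let $d$ and $d'$ lie in a common chain. The product defining $G$ contains $S_d$ and $S_{d'}$ as two separate factors. When $d=d'$, the second factor is $S_{-d}$.

Apply (5) to both factors. For $\alpha,\alpha'\ge0$, this expresses $\delta_{\alpha d}\delta_{\alpha'd'}G$ as an integral of translates of $\delta_d\delta_{d'}V$ against a nonnegative measure. By Proposition 1, it is nonnegative.

Now let $u=\sum_i\alpha_id_i$ and $u'=\sum_i\alpha'_id_i$ be nonnegative combinations of one chain. Repeated use of $\delta_{w+w'}f(b)=\delta_wf(b)+\delta_{w'}f(b+w)$ writes $\delta_u\delta_{u'}G$ as a sum of translates of the functions $\delta_{\alpha_id_i}\delta_{\alpha'_jd_j}G$. Hence $\delta_u\delta_{u'}G\ge0$.

By Lemma 2, $G$ is $A'$-convex. It is also finite and locally bounded, so it is convex. □

### A.5 Proof of Lemma 3

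Let $y\in Y$ satisfy $Wy=b$, and let $\hat y\in Y$ satisfy $W\hat y=b'$. By the error bound of Hoffman (1952), there is a real vector $\bar y$ with

$$W\bar y=b',\qquad A\bar y\ge a,\qquad |\bar y-y|\le\kappa_1|b-b'|,$$

where $\kappa_1$ depends only on $W$ and $A$.

The difference $\hat y-\bar y$ lies in one of the finitely many rational cones $\{w:Ww=0,\ \epsilon_iA_iw\ge0\ \forall i\}$ with $\epsilon_i\in\{\pm1\}$. Fix finitely many integral generators for each cone. Write $\hat y-\bar y=\sum_{i=1}^n\alpha_ig^i$, with $\alpha_i\ge0$ and generators $g^i$ of that cone, and put

$$y'=\hat y-\sum_i\lfloor\alpha_i\rfloor g^i=\bar y+\sum_i(\alpha_i-\lfloor\alpha_i\rfloor)g^i. \tag{6}$$

The first $p$ entries of $y'$ are integers, and $Wy'=b'$. Each $A_iy'$ lies between $A_i\bar y$ and $A_i\hat y$, so $y'\in Y$. Also $|y'-\bar y|$ is bounded by a constant that depends only on $W$ and $A$.

Thus $f(y')\le f(y)+\kappa L(1+|b-b'|)$ for a suitable $\kappa$. Taking the infimum over $y$ and exchanging $b$ with $b'$ gives the required inequality for $V$.

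The set $\{V<r\}$ is the image under $W$ of the $\sigma$-compact set $\{y\in Y:f(y)<r\}$, so $V$ is Borel. The inequality passes to $\mathbb E\,V(\cdot+\omega)$. This function is continuous because $V$ grows at most linearly and translations act continuously on $L^1((1+|\omega|)\,d\omega)$. □

### A.6 Proof of Theorem 3

We show by backward induction that each $Q_t$ is continuous, regular and $E_t$-convex, for a rational matrix $E_t$ that depends only on the constraint matrices. This holds for $Q_{H+1}=0$ with $E_{H+1}=0$.

Suppose that it holds for $Q_{t+1}$. Let $\bar A_t$ consist of the rows of $A_t$ and $E_{t+1}$, and let $\mathcal D_t$ be a direction set of $(W_t,\bar A_t)$. The sum of $q_t^\top y$, $Q_{t+1}(y)$ and the indicator of $A_ty\ge a_t$ is $\bar A_t$-convex, and its value function (3) is $v_t$.

By Lemma 3, $v_t$ is regular, and $Q_t$ is continuous and regular. By Theorem 1, $G_t(b)=\mathbb E\,v_t(b+\zeta_{\mathcal D_t})$ is $A'_t$-convex for a rational matrix $A'_t$ determined by $\mathcal D_t$. Therefore

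$$Q_t(x)=\mathbb E\,G_t(\xi_t-T_tx)$$

is $E_t$-convex with $E_t=A'_tT_t$. In particular, it is convex. □

### A.7 Proof of Lemma 4

Put $\rho=e^{-2\pi^2\tau^2}$. Poisson summation gives

$$\sum_{k\in\mathbb Z}\varphi_\tau(x+k)=1+2\sum_{j\ge1}\rho^{j^2}\cos(2\pi jx). \tag{7}$$

Define

$$\Phi(x)=\begin{cases}\sum_{k\ge0}\varphi_\tau(x-\frac12-k),&x<0,\\[2pt]1-\sum_{k\ge0}\varphi_\tau(x+\frac12+k),&x\ge0.\end{cases}$$

This function increases on each half-line and has limits $0$ and $1$. By (7), its jump at zero is $2\sum_{j\ge1}(-1)^{j+1}\rho^{j^2}\ge0$. So $\Phi$ is the distribution function of a random variable $\Lambda$.

The density of $U+\Lambda$ is $\Phi(x+\frac12)-\Phi(x-\frac12)$. For $|x|>\frac12$, the sums telescope to $\varphi_\tau(x)$, which also shows that $\Lambda$ is integrable. For $|x|<\frac12$, the density is $\varphi_\tau(x)+r_\tau(x)$ with $r_\tau(x)=1-\sum_k\varphi_\tau(x+k)$.

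If $\rho\le\frac12$, then (7) gives $|r_\tau|\le2\rho/(1-\rho)\le4\rho$. Otherwise $\int|r_\tau|\le2\le4\rho$, since $r_\tau$ is a difference of two densities. □

### A.8 Proof of Theorem 4

Take the sets $\mathcal D_t$ from Theorem 3. By Lemma 3 and induction, $v_t$ is $L_t$-regular, where $L_t$ depends only on the matrices and the costs.

Fix $t$, condition on $(\xi_t,\sigma_t)$, and put $\tau^2=\sigma_t^2/\sum_{d\in\mathcal D_t}|d|^2$. The matrix $\sigma_t^2I-\tau^2\sum_ddd^\top$ is positive semidefinite. Hence $\sigma_tZ_t$ has the law of

$$\sum_{d\in\mathcal D_t}\tau Z_d\,d+\Gamma,$$

where the $Z_d$ are independent standard normal variables and $\Gamma$ is an independent normal vector.

Replace each $\tau Z_d$ by an independent copy $U_d+\Lambda_d$ of the variable in Lemma 4, and call the resulting right-hand side $\hat\omega_t$. Unconditionally, $\hat\omega_t$ is the sum of $\zeta_{\mathcal D_t}$ and an independent integrable vector.

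Since $\int r_\tau=0$, one replacement changes the expectation of any translate of $v_t$ by at most

$$\sup_b\int\big|v_t(b+xd)-v_t(b)\big|\,|r_\tau(x)|\,dx\le4L_t(1+|d|)e^{-2\pi^2\tau^2}.$$

Summing over $d$ and removing the conditioning gives

$$\sup_b\big|\mathbb E\,v_t(b+\omega_t)-\mathbb E\,v_t(b+\hat\omega_t)\big|\le\varepsilon_t:=4L_t\sum_{d\in\mathcal D_t}(1+|d|)\ \mathbb E\exp\Big(-\frac{2\pi^2\sigma_t^2}{\sum_{d\in\mathcal D_t}|d|^2}\Big).$$

Define $\hat v_t$ and $\hat Q_t$ by (4) with $\hat\omega_t$ in place of $\omega_t$. The problems defining $v_t$ and $\hat v_t$ have the same feasible sets, so $\|v_t-\hat v_t\|_\infty\le\|Q_{t+1}-\hat Q_{t+1}\|_\infty$. By backward induction, $\hat v_t$ is finite and

$$\|Q_t-\hat Q_t\|_\infty\le\varepsilon_t+\|Q_{t+1}-\hat Q_{t+1}\|_\infty.$$

The functions $\hat Q_t$ are convex by Theorem 3. □

### A.9 Proof of Theorem 5(i)

By Assumption 2, $\Pi=\{\lambda:W^\top\lambda\le q\}$ is a nonempty polytope. The LP relaxation of (1b) has value $v^{LP}(x)=\max_{\lambda\in\Pi}\lambda^\top x$. Put $\psi=v-v^{LP}$.

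We use two facts due to Cook et al. (1986). Let $y$ be an LP optimum for the right-hand side $x$.

**(a)** *Some mixed integer optimum for $x$ is within $n\Delta$ of $y$ in the maximum norm. In particular, $0\le\psi\le\Psi$.*

To check this in the mixed integer case, apply (6) with $\bar y=y$ and any feasible $\hat y$. The generators can be taken to be integral circuits of $W$, with entries of absolute value at most $\Delta$. The point $y+\sum_i\lfloor\alpha_i\rfloor g^i$ is LP feasible, so $y'$ costs no more than $\hat y$. The infimum can thus be restricted to a compact set, where it is attained.

**(b)** *For every $z\in\mathbb R^n$, some LP optimum for $x+Wz$ is within $(n\Delta+1)\|z\|_\infty$ of $y$ in the maximum norm.*

The sensitivity theorem of Cook et al. concerns an LP with $n$ variables and an integral matrix with subdeterminants at most $\Delta$. It states that if the right-hand side changes by at most $\epsilon$ in each entry and the LP remains solvable, then each old optimum is within $n\Delta\epsilon$ of a new one. Apply it to the change from $y\ge0$ to $y\ge-z$, and then translate by $z$.

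*Step 1: The curvature of the remainder.* Put $\theta_j=N(U_j+U'_j)$ and $\psi_1(x)=\mathbb E\,\psi(x+W\theta)$. Let $t_0=(n\Delta+1)(N+1)$. Call column $j$ *deep* at $x$ if some LP optimum for $x$ has $y_j\ge t_0$.

Suppose that $j$ is deep at $x$ and $\|z\|_\infty\le N$. By (b) and (a), both the LP and the mixed integer program for $x+Wz$ have optima with $y_j\ge1$. Subtracting $W_j$ from the right-hand side then lowers both values by exactly $q_j$. Hence

$$\psi(x+Wz-W_j)=\psi(x+Wz). \tag{8}$$

Differentiating (5) in the sense of distributions shows that $\nabla^2\psi_1$ is a bounded function. More precisely, $W_i^\top\nabla^2\psi_1(x)W_j$ equals $N^{-2}$ times an average of mixed differences of $\psi$ with steps $NW_i$ and $NW_j$. All points involved lie in $x+W[-N,N]^n$.

This entry is at most $2\Psi/N^2$ in absolute value. By (8), it vanishes if $i$ or $j$ is deep at $x$. So for almost every $x$ and every representation $u=W\mu$,

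$$|u^\top\nabla^2\psi_1(x)u|\le\frac{2\Psi}{N^2}\Big(\sum_{j\text{ not deep at }x}|\mu_j|\Big)^2. \tag{9}$$

*Step 2: Only nearby facets contribute.* For a vertex $\lambda$ of $\Pi$, let $J=\{j:\lambda^\top W_j=q_j\}$ and $C_\lambda=\operatorname{cone}\{W_j:j\in J\}$. These cones are full-dimensional, cover $\mathbb R^m$, and have disjoint interiors. Every nonnegative solution of $Wy=x$ supported on $J$ is LP optimal.

Scale the inner normal $\nu$ of each facet of $C_\lambda$ to be, up to sign, the cofactor vector of $m-1$ independent columns in that facet. Then $\nu^\top W_j\in\{0,1,\dots,\Delta\}$ for all $j\in J$, and at least one of these numbers is positive.

Put $R=4n^2\Delta^3N\ge n\Delta^2t_0$ and $K=2n^2\Delta$. We claim that, for almost every $x\in C_\lambda$,

$$|u^\top\nabla^2\psi_1(x)u|\le\frac{2\Psi K^2}{N^2}\sum_{\nu:\ \nu^\top x\le R}(\nu^\top u)^2. \tag{10}$$

Let $S$ be the set of $j\in J$ such that $\nu^\top W_j=0$ for every facet normal with $\nu^\top x\le\Delta t_0$. For $j\in S$, the point $x-t_0W_j$ satisfies all facet inequalities of $C_\lambda$, so $j$ is deep at $x$.

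For each $j\in J\setminus S$, choose a facet normal $\nu_j$ with $\nu_j^\top x\le\Delta t_0$ and $\nu_j^\top W_j\ge1$. Write $x=\sum_{j\in J}y_jW_j$ with $y\ge0$. Then $y_j\le\nu_j^\top x\le\Delta t_0$ for $j\in J\setminus S$. It follows that every facet normal orthogonal to all $W_j$, $j\in S$, satisfies $\nu^\top x\le R$.

By LP duality,

$$\min\Big\{\sum_{j\in J\setminus S}|\mu_j|:\ \sum_{j\in J}\mu_jW_j=u\Big\}=\chi^\top u$$

for some $\chi$ with $\chi^\top W_j=0$ on $S$ and $|\chi^\top W_j|\le1$ on $J\setminus S$.

Let $\bar\nu=\sum_{j\in J\setminus S}\nu_j$. Both vectors $\bar\nu\pm\chi$ have nonnegative inner product with $W_j$ for $j\in J$, and zero inner product for $j\in S$. Each is therefore a nonnegative combination of facet normals orthogonal to all $W_j$, $j\in S$.

Every facet normal satisfies $\sum_{j\in J}\nu^\top W_j\ge1$. So the coefficients of each combination sum to at most

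$$\sum_{j\in J}(\bar\nu\pm\chi)^\top W_j\le n(n\Delta+1)\le K.$$

Since $2\chi=(\bar\nu+\chi)-(\bar\nu-\chi)$, we get $\chi^\top u\le K\max\{|\nu^\top u|:\nu^\top x\le R\}$, where an empty maximum is zero. Together with (9), this proves (10).

*Step 3: Comparing slabs with facets.* Let $\eta$ be the density of $W\Lambda$. It is obtained by integrating the density of $\Lambda$ over translates of $\ker W$, so

$$\eta(x+Wz)\le e^{\|z\|_1/s}\,\eta(x)\qquad\text{for all }x,z. \tag{11}$$

For a facet $\mathcal F$ of $C_\lambda$ with normal $\nu$, define

$$m_{\mathcal F}(b)=\frac1{|\nu|}\int_{\mathcal F}\eta(x-b)\,d\mathcal H^{m-1}(x),$$

where $\mathcal H^{m-1}$ is surface measure. This quantity is finite by (11).

Choose $k\in J$ with $\nu^\top W_k\ge1$, and let $w$ be the sum of the columns $W_j$, $j\in J$, that lie in $\mathcal F$. Every other facet normal $\nu'$ of $C_\lambda$ satisfies $\nu'^\top w\ge1$ and $\nu'^\top W_k\le\Delta$. Hence, for $0\le r\le R$, translation by

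$$R\Delta\,w-\frac{r}{\nu^\top W_k}W_k$$

maps the slice $\{x\in C_\lambda:\nu^\top x=r\}$ into $\mathcal F$. This translation equals $Wz$ with $\|z\|_1\le2n\Delta R=s$. Applying (11) and integrating over $r$, we obtain

$$\int_{\{x\in C_\lambda:\ \nu^\top x\le R\}}\eta(x-b)\,dx\le eR\,m_{\mathcal F}(b). \tag{12}$$

*Step 4: Conclusion.* Each facet $\mathcal F$ is shared by exactly two cones $C_\lambda$ and $C_{\lambda'}$, for which we use opposite normals $\pm\nu_{\mathcal F}$. Put

$$\Sigma(b)=\sum_{\mathcal F}(\nu_{\mathcal F}^\top u)^2\,m_{\mathcal F}(b).$$

By (10) and (12), the second derivative of $\mathbb E\,\psi_1(b+W\Lambda)$ along $u$ is at least $-4eR\Psi K^2N^{-2}\,\Sigma(b)$.

The gradient of $v^{LP}$ jumps across $\mathcal F$ by $\lambda-\lambda'=t_{\mathcal F}\nu_{\mathcal F}$, where $t_{\mathcal F}>0$. Its distributional second derivative along $u$ is therefore the measure

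$$\sum_{\mathcal F}t_{\mathcal F}\,(\nu_{\mathcal F}^\top u)^2\,|\nu_{\mathcal F}|^{-1}\,\mathcal H^{m-1}|_{\mathcal F}.$$

Take a column $j$ that is tight at $\lambda'$ but not at $\lambda$. By Cramer's rule, $q_j-\lambda^\top W_j\ge1/\Delta$. Since $|\nu_{\mathcal F}^\top W_j|\le\Delta$, we have $t_{\mathcal F}\ge\Delta^{-2}$.

Because $\|\theta\|_1\le nN\le s$, inequality (11) shows that the density of $W\Theta$ is at least $\eta/e$. The second derivative of $\mathbb E\,v^{LP}(b+W\Theta)$ along $u$ is thus at least $e^{-1}\Delta^{-2}\,\Sigma(b)$.

Finally,

$$4e^2\Delta^2R\Psi K^2=64e^2n^7\Delta^8\|q\|_1N\le N^2.$$

So the continuous function

$$\mathbb E\,v(b+W\Theta)=\mathbb E\,v^{LP}(b+W\Theta)+\mathbb E\,\psi_1(b+W\Lambda)$$

has a nonnegative distributional second derivative along every $u$. Hence it is convex. □

### A.10 Proof of Theorem 5(ii)

Every vertex of $\Pi$ satisfies $|\lambda^\top W_j|\le\Delta\|q\|_1$. Together with fact (a), this gives

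$$|v(b+tW_j)-v(b)|\le\Psi(1+|t|). \tag{13}$$

Put $\tau^2=\sigma^2/(3n^2\Delta^2)$. We must prove the bound $6n\Psi s\,e^{-\tau^2/4s^2}$. If $\tau<s$, the convex function $\mathbb E\,v^{LP}(\omega-Tx)$ is within $\Psi$ of $Q$, which suffices. So assume that $\tau\ge s$.

Since $\sum_j|W_j|^2\le n^2\Delta^2$, the vector $\sigma Z$ has the law of

$$\sum_j\tau(Z_j+Z'_j+Z''_j)W_j+\Gamma,$$

with independent standard normal coefficients and an independent normal vector $\Gamma$. We replace these coefficients one at a time.

First, apply Lemma 4 with parameter $\tau/N$. Replace $\tau Z_j$ by $NU_j$ plus an independent variable, and replace $\tau Z'_j$ by $NU'_j$ plus an independent variable. By (13), each of these $2n$ replacements changes $Q$ by at most $4\Psi Ne^{-2\pi^2\tau^2/N^2}$.

Next, replace $\tau Z''_j$ by a variable $\Lambda_j$ with density proportional to $\varphi_\tau+g$, where

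$$(\varphi_\tau+g)(t)=\frac1{\sqrt{2\pi}\,\tau}\begin{cases}e^{-t^2/2\tau^2},&|t|\le\tau^2/s,\\e^{\tau^2/2s^2-|t|/s},&|t|>\tau^2/s.\end{cases}$$

The logarithm of this density is $(1/s)$-Lipschitz, and $g\ge0$. Direct integration gives

$$\int g\le\frac s\tau\,e^{-\tau^2/2s^2},\qquad\int|t|\,g(t)\,dt\le2\tau e^{-\tau^2/2s^2}.$$

By (13), each of these $n$ replacements changes $Q$ by at most

$$\Psi\int(2+\tau+|t|)\,g(t)\,dt\le5\Psi\tau e^{-\tau^2/2s^2}\le5\Psi s\,e^{-\tau^2/4s^2}.$$

The modified right-hand side is $W\Theta$ plus an independent integrable vector, with $\Theta$ as in part (i). Its expected recourse function $\hat Q$ is therefore convex. Since $8N\le s$, the total change is at most $6n\Psi s\,e^{-\tau^2/4s^2}$. □
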